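\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\Ba}{\mathcal{B}}

\begin{document}

\title{On Spread-Out Speeds in the Lonely Runner Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a set of $n$ positive real numbers, at most $M$ of which lie in any interval $[X,2X)$, and let $\kappa(V)=\sup_t\min_{v\in V}\|vt\|$. We prove that
\[
\kappa(V)\ge \frac{c}{\sqrt{nM}}
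\]
with an absolute constant $c>0$. In particular, the lonely runner conjecture holds whenever consecutive speeds have ratio at least $1+C/n$, for an absolute constant $C$. This removes the factor $\log n$ from a theorem of Dubickas; for comparison, the extremal set $\{1,\ldots,n\}$ has all ratios above $1+1/n$. Moreover, we show that every counterexample to the conjecture, and every tight instance, has more than $(\frac12-\varepsilon)n$ of its speeds in a single interval $[X,KX)$, where $K$ depends on $\varepsilon$ alone. The proofs combine a conditioning scheme of Peres and Schlag with a variance estimate from the theory of the Duffin--Schaeffer conjecture.
\end{abstract}

\section{Introduction}

The lonely runner problem goes back to Wills \cite{Wills} and, in the language of view obstruction, to Cusick \cite{Cusick}. It owes its name to the following picture, cf.\ \cite{BGGST}. Suppose $n+1$ runners start together on a circular track of length one and move with distinct constant speeds. Is each of them, at some time, at distance at least $1/(n+1)$ from all the others? Passing to speeds relative to one fixed runner leads to the following notions.

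\begin{defn*}
Let $\|\cdot\|$ be the distance to the nearest integer, and let $V=\{v_1<\dots<v_n\}$ be a set of positive real numbers, called speeds. Put
\[
\kappa(V):=\sup_{t\in\mathbb R}\,\min_{v\in V}\|vt\|,\qquad
M(V):=\max_{X>0}\,\bigl|V\cap[X,2X)\bigr| .
\]
We say that the lonely runner conjecture holds for $V$ if there is a $t$ with $\|vt\|\ge 1/(n+1)$ for all $v\in V$. The set $V$ is called tight if $\kappa(V)=1/(n+1)$.
\end{defn*}

By Dirichlet's theorem, $\{1,\dots,n\}$ is tight; further tight sets were found by Goddyn and Wong \cite{GW}. The conjecture is known for small $n$, see \cite{BS7,Rosenfeld} and the survey \cite{PSsurvey}. For general $n$ the union bound gives $\kappa(V)\ge1/(2n)$, and the improvements in \cite{PScorr,Tao,Bedert} concern the lower order term.

Given this situation, much work has gone into speeds that grow quickly. Pandey \cite{Pandey} and Barajas and Serra \cite{BS2} verified the conjecture when the ratios $v_{i+1}/v_i$ are at least about $2$. A decisive step is due to Peres and Schlag \cite{PeresSchlag}. Improving on Katznelson \cite{Katznelson}, they used a one-sided form of the Lov\'asz local lemma to show that
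\begin{equation}\label{eq:PS}
\kappa(V)\gg\frac{1}{M(V)\log (2M(V))}.
\end{equation}
Here $f\gg g$ means $f\ge cg$ with an absolute constant $c>0$. Thus the conjecture holds if $M(V)$ is at most a small multiple of $n/\log n$. Dubickas proved the following explicit result by this method.

\begin{thmA}[Dubickas, \cite{Dubickas}]
Let $n\ge16342$, and suppose that $v_{i+1}/v_i\ge 1+33(\log n)/n$ for $1\le i<n$. Then the lonely runner conjecture holds for $V$.
\end{thmA}

The method was refined by Czerwi\'nski \cite{Czerwinski}, but to our knowledge the logarithm is present in all published results of this kind. Its origin is easy to describe. The times $t$ with $\|vt\|<\delta$ form arcs of length $2\delta/v$ at spacing $1/v$. So the local lemma can treat two speeds as independent only when their ratio exceeds $1/\delta$, which is about $n$. Speeds that span a bounded number of dyadic ranges are out of its reach, and this leaves two questions open.

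\begin{question}
Can the factor $\log n$ be removed from Theorem A?
\end{question}

\begin{question}
Must a counterexample to the conjecture, or a tight set, have a positive proportion of its speeds within a bounded ratio of each other?
\end{question}

We answer both questions in the affirmative.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that every set $V$ of $n$ positive real numbers satisfies
\[
\kappa(V)\ge\frac{c}{\sqrt{n\,M(V)}} .
\]
\end{thm}

This is stronger than \eqref{eq:PS} when $n$ is small compared with $M(V)\log^2M(V)$. That range includes the sets for which \eqref{eq:PS} falls short of the conjecture.

\begin{cor}\label{cor:lacunary}
There is an absolute constant $C$ such that, for every $n$, the lonely runner conjecture holds for $V$ under either of the following conditions:
\begin{enumerate}
\item[(i)] no interval $[X,2X)$ contains more than $n/C$ speeds;
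\item[(ii)] $v_{i+1}/v_i\ge1+C/n$ for $1\le i<n$.
\end{enumerate}
\end{cor}

\begin{rem*}
The tight set $\{1,\dots,n\}$ satisfies (i) and (ii) with $C=1$. So, up to the value of $C$, these conditions extend as far as the extremal case of the conjecture.
\end{rem*}

Our second main theorem identifies how many speeds of comparable size are needed, and estimates the proportion of lonely times. Let $\lambda$ be Lebesgue measure on $\T=\mathbb R/\mathbb Z$. For a finite set $W$ of positive integers and $\delta>0$, write
\[
\Ba(W,\delta):=\{t\in\T:\ \|wt\|<\delta\text{ for some }w\in W\},\qquad
\Lo(W,\delta):=\T\setminus\Ba(W,\delta).
\]
Note that $\lambda(\Ba(W,\delta))\le2\delta|W|$.

\begin{thm}\label{thm:measure}
Let $A\ge1$, $0<\beta<1$ and $\eta>0$. There is a $K=K(A,\beta,\eta)$ with the following property. Suppose $V$ is a finite set of positive integers and $\delta>0$ is such that
\[
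\mu:=2\delta|V|\le A\qquad\text{and}\qquad 2\delta\,\bigl|V\cap[X,KX)\bigr|\le\beta\quad\text{for all }X>0 .
\]
Then
\[
\lambda(\Lo(V,\delta))\ge(1-\beta)^{\mu/\beta}-\eta .
\]
\end{thm}

In other words, the union bound needs to succeed only within each range $[X,KX)$, and not for the whole set. We record two consequences.

\begin{cor}\label{cor:structure}
\begin{enumerate}
\item[(i)] For every $0<\varepsilon<\frac12$ there is a $K$ such that each set $V$ of $n$ positive reals with $\kappa(V)\le1/n$ has more than $(\frac12-\varepsilon)n$ elements in some interval $[X,KX)$. This applies to all counterexamples and all tight sets.
\item[(ii)] If $V$ runs through sets of $n$ positive integers with $M(V)=o(n)$, then
\[
\lambda\bigl(\Lo(V,\tfrac1{n+1})\bigr)\ge e^{-2}-o(1)\qquad(n\to\infty),
\]
and the constant $e^{-2}$ is best possible.
\end{enumerate}
\end{cor}

The conjecture itself remains open, and we have not computed the constants $c$, $C$ and $K$.

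The proofs keep the scale-by-scale conditioning of Peres and Schlag, but replace periodicity by a different source of independence. The set $\Ba(W,\delta)$ is a union of arcs around reduced fractions. Such unions were studied in the resolution of the Duffin--Schaeffer conjecture by Koukoulopoulos and Maynard \cite{KM} and in its quantitative refinements. For a finitely supported function $\psi:\mathbb N\to[0,\frac12]$, let
\[
N_\psi(t):=\#\Bigl\{(a,q)\in\mathbb Z\times\mathbb N:\ \gcd(a,q)=1,\ \Bigl|t-\frac aq\Bigr|<\frac{\psi(q)}q\Bigr\}.
\]
This function has period one and mean value
\[
\Psi:=\sum_{q}\frac{2\varphi(q)\psi(q)}{q},
\]
where $\varphi$ is Euler's function. The only deep result that we use is the following.

\begin{thmB}[Koukoulopoulos, Maynard, Yang, {\cite[Thm.~2]{KMY}}]
For every $\varepsilon>0$ there is a constant $C_\varepsilon$, independent of $\psi$, such that
\[
\int_0^1\bigl(N_\psi(t)-\Psi\bigr)^2\,dt\le C_\varepsilon\Psi^{1+\varepsilon}
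\]
whenever $\Psi\ge2$.
\end{thmB}

\begin{rem*}
Aistleitner, Borda and Hauke \cite{ABH} had earlier bounded the same integral by $O_B(\Psi^2(\log\Psi)^{-B})$ for every $B>0$. Their estimate is enough for Theorem \ref{thm:measure}, and hence for both corollaries. The power saving is needed only for the bound in Theorem \ref{thm:main}.
\end{rem*}

\section{First main theorem}

Let us first outline the argument. We arrange the speeds in increasing order and cut them into blocks of $M$ elements. The aim is to show that each block removes only a proportion $O(M\delta)$ of the times that have survived the earlier blocks.

The arcs of a single speed are evenly distributed only on the scale of its period. The arcs of a whole block turn out to be evenly distributed, in mean square, on a much finer scale. To see this, we stretch every arc by a factor $L$ for which the stretched arcs have large total length, and apply Theorem B. The required $L$ depends on $M\delta$ and on the accuracy we want, but not on $M$ or $\delta$ separately. Hence a block is almost independent of all speeds that are smaller by a factor much larger than $L$.

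It is essential to count each reduced fraction once, as in Catlin's variant \cite{Catlin} of the Duffin--Schaeffer conjecture. Counting the fractions $b/w$ with multiplicity would lead to GCD sums, and these are too large already for a block of consecutive integers.

\subsection{Preliminaries}

We begin with a one-sided consequence of Theorem B.

\begin{lem}\label{lem:onesided}
There is an absolute constant $C_0\ge1$ with the following property. If $\psi:\mathbb N\to[0,\frac12]$ is finitely supported, $\Psi\le T$, and $F\subseteq\T$ is measurable, then
\[
\int_F N_\psi(t)\,dt\le T\lambda(F)+C_0(1+T)^{2/3}\lambda(F)^{1/2}.
\]
\end{lem}

\begin{proof}
If $\Psi\ge2$, the Cauchy--Schwarz inequality and Theorem B with $\varepsilon=1/3$ give
\[
\int_FN_\psi\le\Psi\lambda(F)+C_{1/3}^{1/2}\,\Psi^{2/3}\lambda(F)^{1/2},
\]
which suffices. Suppose $\Psi<2$. Since $\sum_q\varphi(q)/q$ diverges, we can increase $\psi$ to a finitely supported $\psi':\mathbb N\to[0,\frac12]$ for which $N_{\psi'}$ has mean value exactly $2$. As $N_\psi\le N_{\psi'}$ and $\lambda(F)\le\lambda(F)^{1/2}$, the first case yields
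\[
\int_FN_\psi\le\bigl(2+2C_{1/3}^{1/2}\bigr)\lambda(F)^{1/2}.\qedhere
\]
\end{proof}

The next proposition is the independence statement on which both main theorems rest.

\begin{prop}\label{prop:key}
Let $U$ and $W$ be finite sets of positive integers, with $W$ non-empty. Let $R>0$ be such that $\min W\ge Ru$ for all $u\in U$. Let $0<\delta<\frac12$, $L\ge1$ and $m\ge2\delta|W|$, and put
\[
p:=\lambda(\Lo(U,\delta))+\frac{4\delta|U|L}{R}.
\]
Then
\[
\lambda\bigl(\Lo(U,\delta)\cap\Ba(W,\delta)\bigr)\le mp+C_0\,\frac{(1+Lm)^{2/3}}{L}\,p^{1/2}.
\]
\end{prop}

\begin{proof}
Write $E:=\Lo(U,\delta)$ and $r:=2L\delta/\min W$. Let $F$ be the set of points of $\T$ at distance at most $r$ from the closed set $E$. If $t\in F$ and $u\in U$, then
\[
\|ut\|\ge\delta-ur\ge\delta-2L\delta/R .
\]
So each $t\in F\setminus E$ satisfies $\delta-2L\delta/R\le\|ut\|<\delta$ for some $u\in U$. For a given $u$, this condition defines a set of measure at most $4L\delta/R$. Therefore
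\begin{equation}\label{eq:F}
\lambda(F)\le p .
\end{equation}

\medskip\noindent
\emph{Case 1: $L\delta\le\frac12$.} Let $\mathcal Q$ be the set of positive integers that divide some element of $W$. For $q\in\mathcal Q$, let $w(q)$ be the smallest multiple of $q$ in $W$. For each reduced fraction $a/q\in\T$ with $q\in\mathcal Q$, consider the concentric arcs
\[
I_{a/q}:=\Bigl\{t:\ \Bigl\|t-\frac aq\Bigr\|<\frac{\delta}{w(q)}\Bigr\},\qquad
I^*_{a/q}:=\Bigl\{t:\ \Bigl\|t-\frac aq\Bigr\|<\frac{L\delta}{w(q)}\Bigr\}.
\]
Their radii are at most $\frac12$, so $\lambda(I^*_{a/q})=L\lambda(I_{a/q})$.

The arcs $I_{a/q}$ cover $\Ba(W,\delta)$. Indeed, if $\|wt\|<\delta$ with $w\in W$, then $t$ is within $\delta/w$ of a fraction $b/w$. In lowest terms $b/w=a/q$ with $q\mid w$, and $w(q)\le w$.

Define $\psi(q):=L\delta q/w(q)$ for $q\in\mathcal Q$, and $\psi(q):=0$ otherwise. Since $q\le w(q)$, we have $\psi(q)\le\frac12$. Moreover, $N_\psi$ is the sum of the indicator functions of the arcs $I^*_{a/q}$. Its mean value is
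\[
\Psi=2L\delta\sum_{q\in\mathcal Q}\frac{\varphi(q)}{w(q)}
\le2L\delta\sum_{w\in W}\frac1w\sum_{q\mid w}\varphi(q)=2L\delta|W|\le Lm .
\]
If $I_{a/q}$ meets $E$, then every point of $I^*_{a/q}$ lies within $(L+1)\delta/w(q)\le r$ of $E$, so that $I^*_{a/q}\subseteq F$. Summing over these fractions, we obtain
\[
\lambda\bigl(E\cap\Ba(W,\delta)\bigr)\le\sum_{I_{a/q}\cap E\ne\emptyset}\lambda(I_{a/q})
=\frac1L\sum_{I_{a/q}\cap E\ne\emptyset}\lambda(I^*_{a/q})\le\frac1L\int_FN_\psi(t)\,dt .
\]
The claim follows from Lemma \ref{lem:onesided} with $T=Lm$, together with \eqref{eq:F}.

\medskip\noindent
\emph{Case 2: $L\delta>\frac12$.} Here periodicity suffices. Fix $w\in W$. The set $\Ba(\{w\},\delta)$ consists of the open arcs of radius $\delta/w$ around the points $b/w$. The concentric open arcs of radius $1/(2w)$ are pairwise disjoint. If one of the small arcs meets $E$, then the corresponding large arc lies within $(\delta+\frac12)/w\le r$ of $E$, hence in $F$. Thus
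\[
\lambda\bigl(E\cap\Ba(\{w\},\delta)\bigr)\le2\delta\lambda(F).
\]
Summing over $w\in W$ and using \eqref{eq:F} gives the bound $mp$.
\end{proof}

Finally, we need the usual reduction to integer speeds, cf.\ \cite{BHK}, in a form that keeps track of ratios.

\begin{lem}\label{lem:integers}
For every set $V=\{v_1<\dots<v_n\}$ of positive reals there is a set $V'=\{v'_1<\dots<v'_n\}$ of positive integers such that $\kappa(V')\le\kappa(V)$ and
\[
v_j/v_i\le2\,v'_j/v'_i\qquad\text{for all }i,j .
\]
In particular, $M(V')\le2M(V)$.
\end{lem}

\begin{proof}
Let $H\subseteq\mathbb R^n$ be the smallest subspace defined over $\mathbb Q$ that contains $\mathbf v=(v_1,\dots,v_n)$. By Kronecker's theorem, the image of the line $\mathbb R\mathbf v$ in $\T^n$ is dense in the image of $H$.

The rational points of $H$ are dense in $H$. Choose one so close to $\mathbf v$ that its coordinates are positive, increasing, and satisfy the ratio inequalities. Clearing denominators gives an integer vector $\mathbf v'\in H$. Every point $t\mathbf v'$ is, modulo $\mathbb Z^n$, a limit of multiples of $\mathbf v$. Hence $\kappa(V')\le\kappa(V)$.

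If $v'_i,\dots,v'_j$ lie in an interval $[X,2X)$, then $v_i,\dots,v_j$ lie in $[v_i,4v_i)$. This proves the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:integers} we may assume, at the cost of a factor $\sqrt2$ in the constant, that $V$ consists of integers. Write $M=M(V)$. Then
\begin{equation}\label{eq:doubling}
v_{i+M}\ge2v_i\qquad(1\le i\le n-M).
\end{equation}

\medskip\noindent
1. \emph{Parameters.} Let $0<c\le1/32$ be an absolute constant so small that
\begin{equation}\label{eq:c}
2^{x/(32c)}\ge256\,C_0^3\,x^2e^{5x/2}\qquad\text{for all }x\ge1 .
\end{equation}
From now on $x:=\sqrt{n/M}\ge1$, and
\[
\delta:=\frac c{\sqrt{nM}},\qquad m:=2M\delta=\frac{2c}x,\qquad
s:=\Bigl\lfloor\frac x{16c}\Bigr\rfloor,\qquad T:=(4C_0)^3e^{3x/2}.
\]
Then $4m\le\frac14$, $4ms\le\frac12$ and $s\ge x/(32c)\ge1$. By \eqref{eq:c},
\begin{equation}\label{eq:boundary}
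4x^2T\,2^{-s}\le e^{-x}.
\end{equation}
Let $J:=\lceil n/M\rceil\le2x^2$. Since $1-y\ge e^{-2y}$ for $0\le y\le\frac12$, we have
\begin{equation}\label{eq:products}
(1-4m)^J\ge e^{-8mJ}\ge e^{-32cx}\ge e^{-x},\qquad (1-4m)^s\ge1-4ms\ge\tfrac12 .
\end{equation}

Cut $V$ into the blocks
\[
W_j:=\{v_i:\ (j-1)M<i\le\min(jM,n)\},\qquad 1\le j\le J .
\]
Put $U_j:=W_1\cup\dots\cup W_j$ and $e_j:=\lambda(\Lo(U_j,\delta))$. For $j\le0$ we let $U_j=\emptyset$ and $e_j=1$.

\medskip\noindent
2. \emph{Induction.} We claim that
\begin{equation}\label{eq:claim}
e_j\ge(1-4m)\,e_{j-1}\qquad\text{for all }j\le J .
\end{equation}
This is trivial for $j\le0$. Let $1\le j\le J$, and assume \eqref{eq:claim} for all smaller indices. By \eqref{eq:products},
\begin{equation}\label{eq:hyp}
e_{j-1}\ge e^{-x}\qquad\text{and}\qquad e_{j-s}\le2e_{j-1}.
\end{equation}

We apply Proposition \ref{prop:key} with
\[
U=U_{j-s},\qquad W=W_j,\qquad R=2^{s-1},\qquad L=T/m .
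\]
The separation condition holds. Indeed, if $U$ is non-empty, then \eqref{eq:doubling} gives
\[
\min W_j\ge v_{(j-1)M}\ge2^{s-1}v_{(j-s)M}=R\max U .
\]
Using $|U|\le n$, \eqref{eq:boundary} and \eqref{eq:hyp}, we find
\[
p\le e_{j-s}+\frac{4\delta nT}{m\,2^{s-1}}=e_{j-s}+4x^2T\,2^{-s}\le3e_{j-1}.
\]
Furthermore, by the choice of $T$ and by \eqref{eq:hyp},
\[
C_0\,\frac{(1+Lm)^{2/3}}L=C_0\,m\,\frac{(1+T)^{2/3}}T\le2C_0\,m\,T^{-1/3}=\frac m2\,e^{-x/2}\le\frac m2\,e_{j-1}^{1/2}.
\]
Since $\Lo(U_{j-1},\delta)\subseteq\Lo(U_{j-s},\delta)$, it follows that
\[
e_{j-1}-e_j\le\lambda\bigl(\Lo(U_{j-s},\delta)\cap\Ba(W_j,\delta)\bigr)
\le3m\,e_{j-1}+\frac{\sqrt3}2\,m\,e_{j-1}\le4m\,e_{j-1}.
\]
This proves \eqref{eq:claim}. Hence $\lambda(\Lo(V,\delta))=e_J\ge e^{-x}>0$, and so $\kappa(V)\ge\delta$. \qed

\begin{proof}[Proof of Corollary \ref{cor:lacunary}]
Let $c$ be as in Theorem \ref{thm:main}, and take $C:=5/c^2$. If $M(V)\le5n/C$, then $\kappa(V)\ge1/n>1/(n+1)$, so the conjecture holds for $V$. This covers (i).

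Assume (ii), and suppose first that $y:=C/n<3$. By concavity, $\log(1+y)\ge\frac y3\log4$. Hence $(1+y)^k\ge2$ as soon as $k\ge3/(2y)$, and therefore
\[
M(V)\le\frac{3n}{2C}+1\le\frac{3n}{2C}+\frac{3n}C\le\frac{5n}C .
\]
So the previous paragraph applies.

If $C/n\ge3$, then all ratios are at least $4$. The set $\{t\in\mathbb R:\|v_it\|\ge\frac13\}$ consists of closed intervals of length $1/(3v_i)\ge4/(3v_{i+1})$. Each of them contains one of the corresponding intervals for $v_{i+1}$. A nested choice gives a $t$ with $\|vt\|\ge\frac13$ for all $v\in V$. This suffices for $n\ge2$, and the case $n=1$ is trivial.
\end{proof}

\section{Second main theorem}

In the previous proof we could afford to lose a constant factor at each block. For Theorem \ref{thm:measure} we cannot, because a block may now remove almost everything that has survived. Instead, we discard a small proportion of the speeds so that the rest fall into boundedly many well separated groups. Proposition \ref{prop:key} then applies to each group with all earlier groups in the role of $U$, and only additive errors arise.

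\subsection{Preliminaries}

\begin{lem}\label{lem:groups}
Let $R\ge2$, let $h\ge2$ be an integer, and let $b>0$. Suppose $V$ is a set of $n$ positive integers with at most $b$ elements in each interval $[X,R^hX)$. Then there is a partition $V=V_0\cup W_1\cup\dots\cup W_J$ such that
\begin{enumerate}
\item[(i)] $|V_0|\le n/h$;
\item[(ii)] $1\le|W_j|\le b$ for all $j$, and $J\le2n/b+1$;
\item[(iii)] $\min W_j\ge R\max W_i$ whenever $i<j$.
\end{enumerate}
\end{lem}

\begin{proof}
By the pigeonhole principle there is a residue class $k_0$ modulo $h$ such that the intervals $[R^k,R^{k+1})$ with $k\equiv k_0$ contain at most $n/h$ elements of $V$ in total. Let $V_0$ be the set of these elements.

The remaining elements fall into the clusters $V\cap[R^{k+1},R^{k+h})$ with $k\equiv k_0$. Each cluster has at most $b$ elements. Any element of a later cluster is at least $R$ times any element of an earlier one.

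Run through the non-empty clusters in increasing order. Add a cluster to the current group if the size of that group stays at most $b$, and start a new group otherwise. The resulting groups $W_1,\dots,W_J$ satisfy (iii) and $1\le|W_j|\le b$. Moreover, $|W_j|+|W_{j+1}|>b$ for $j<J$. Hence $\lfloor J/2\rfloor b\le n$, which gives the bound on $J$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:measure}}

Choose $L\ge1$ so large that
\[
4C_0\Bigl(\frac{2A}\beta+1\Bigr)L^{-1/3}\le\frac\eta2 ,
\]
and put
\[
R:=2AL^2,\qquad h:=\lceil2A/\eta\rceil+1,\qquad K:=R^h .
\]
Let $V$ and $\delta$ be as in the theorem. We may assume that $V$ is non-empty; then $2\delta\le\beta<1$.

Apply Lemma \ref{lem:groups} with $b=\beta/(2\delta)$, and write $m_j:=2\delta|W_j|$. Then
\[
m_j\le\beta,\qquad\sum_{j\le J}m_j\le\mu,\qquad J\le\frac{2A}\beta+1,\qquad2\delta|V_0|\le\frac Ah\le\frac\eta2 .
\]
As before, let $U_j:=W_1\cup\dots\cup W_j$ and $e_j:=\lambda(\Lo(U_j,\delta))$, with $U_0=\emptyset$ and $e_0=1$.

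We use Proposition \ref{prop:key} with $U=U_{j-1}$, $W=W_j$ and $m=m_j$. Since $4\delta|U|\le2A$, we have $p\le e_{j-1}+1/L\le2$. Consequently,
\[
e_{j-1}-e_j\le m_je_{j-1}+\frac1L+C_0\,\frac{(2L)^{2/3}}L\,\sqrt2\le m_je_{j-1}+4C_0L^{-1/3}.
\]
Iterating the inequality $e_j\ge(1-m_j)e_{j-1}-4C_0L^{-1/3}$ gives
\[
e_J\ge\prod_{j\le J}(1-m_j)-4C_0JL^{-1/3}\ge\prod_{j\le J}(1-m_j)-\frac\eta2 .
\]
By concavity, $\log(1-y)\ge\frac y\beta\log(1-\beta)$ for $0\le y\le\beta$. So the product is at least $(1-\beta)^{\mu/\beta}$. Finally, the speeds in $V_0$ remove a set of measure at most $2\delta|V_0|\le\eta/2$. \qed

\begin{proof}[Proof of Corollary \ref{cor:structure}]
(i) Let $K_0$ be the constant from Theorem \ref{thm:measure} for
\[
A=2,\qquad\beta=1-2\varepsilon,\qquad\eta=\tfrac12(1-\beta)^{2/\beta}.
\]
Suppose that a set $V'$ of $n$ positive integers has at most $(\frac12-\varepsilon)n$ elements in every interval $[X,K_0X)$. Then Theorem \ref{thm:measure} applies with $\delta=1/n$, and shows that $\Lo(V',1/n)$ has positive measure. Only finitely many $t\in\T$ satisfy $\|vt\|=1/n$ for some $v\in V'$. Hence $\kappa(V')>1/n$.

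Now let $V$ be a set of $n$ positive reals with $\kappa(V)\le1/n$, and take $V'$ from Lemma \ref{lem:integers}. Then $\kappa(V')\le1/n$, so more than $(\frac12-\varepsilon)n$ elements of $V'$ lie in some interval $[X,K_0X)$. The corresponding elements of $V$ lie in an interval $[X',2K_0X')$. Thus $K=2K_0$ works.

(ii) Fix $\beta$ and $\eta$, let $K=K(2,\beta,\eta)$, and take $\delta=1/(n+1)$. An interval $[X,KX)$ contains at most $M(V)\lceil\log_2K\rceil=o(n)$ speeds. So for large $n$, Theorem \ref{thm:measure} gives
\[
\lambda(\Lo(V,\delta))\ge(1-\beta)^{2/\beta}-\eta .
\]
The right-hand side tends to $e^{-2}$ as $\beta,\eta\to0$.

Conversely, take $V=\{Q,Q^2,\dots,Q^n\}$ with an integer $Q\ge2$, so that $M(V)=1$. For fixed $n$ and $Q\to\infty$, the distribution of $(Qt,\dots,Q^nt)$ on $\T^n$ tends to the uniform one, by Weyl's criterion. Hence $\lambda(\Lo(V,\delta))$ tends to $(1-\frac2{n+1})^n$, and this quantity tends to $e^{-2}$.
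\end{proof}

\paragraph*{Concluding remarks}
We close with two problems that our method leaves open. The proportion $\frac12$ in Corollary \ref{cor:structure} comes from the union bound, which we still use within each range $[X,KX)$. The set $\{1,\dots,n\}$ suggests that more is true.

\begin{problem}
Does Corollary \ref{cor:structure}\,(i) hold with $1-\varepsilon$ in place of $\frac12-\varepsilon$, for all large $n$?
\end{problem}

The argument of Peres and Schlag also allows the runners to start at different points. Ours does not, since it relies on the arcs being centred at rational numbers.

\begin{problem}
Is there a constant $C$ such that, whenever $v_{i+1}/v_i\ge1+C/n$ for all $i$ and $\gamma_1,\dots,\gamma_n$ are real numbers, some $t$ satisfies $\|v_it+\gamma_i\|\ge1/(n+1)$ for all $i$?
\end{problem}

\end{document}
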